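# A short proof of the local contact systolic inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Benedetti and Kang that contact forms near a Zoll form satisfy sharp systolic and diastolic inequalities, with equality only for Zoll forms. The proof consists of an explicit change of variables, a minimum-point argument and Stokes' theorem. It uses no surfaces of section, generating functions or infinite-dimensional inverse function theorem. It works in every dimension, and only requires the differentials of the two contact forms to be $C^1$-close.

## 1. Introduction

Let $\Sigma$ be a closed connected manifold of dimension $2n+1\ge 3$. All forms and maps are smooth. A contact form $\alpha$ on $\Sigma$ has volume $\operatorname{Vol}(\alpha)=\int_\Sigma\alpha\wedge(d\alpha)^n>0$. It is *Zoll* if all its Reeb orbits are closed and have the same prime period.

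For a free homotopy class $\mathfrak h$, let $T_{\min}(\alpha,\mathfrak h)$ and $T_{\max}(\alpha,\mathfrak h)$ be the infimum and the supremum of the periods of the prime closed Reeb orbits in $\mathfrak h$. Put
$$
\rho_{\rm sys}(\alpha,\mathfrak h)=\frac{T_{\min}(\alpha,\mathfrak h)^{n+1}}{\operatorname{Vol}(\alpha)},\qquad
\rho_{\rm dia}(\alpha,\mathfrak h)=\frac{T_{\max}(\alpha,\mathfrak h)^{n+1}}{\operatorname{Vol}(\alpha)} .
$$
The systolic ratio $\rho_{\rm sys}(\alpha)$ is defined in the same way using all closed orbits, so $\rho_{\rm sys}(\alpha)\le\rho_{\rm sys}(\alpha,\mathfrak h)$.

**Theorem.** *Let $\alpha_*$ be a Zoll contact form on $\Sigma$, and let $\mathfrak h$ be the free homotopy class of its prime orbits. There is $\varepsilon>0$ such that every contact form $\alpha$ with $\|d\alpha-d\alpha_*\|_{C^1}\le\varepsilon$ satisfies*
$$
\rho_{\rm sys}(\alpha,\mathfrak h)\ \le\ \rho_{\rm sys}(\alpha_*)\ \le\ \rho_{\rm dia}(\alpha,\mathfrak h).
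$$
*Each of the two inequalities is an equality if and only if $\alpha$ is Zoll. If $\dim\Sigma=3$, then $\rho_{\rm sys}(\alpha_*)=1/|H_1^{\rm tor}(\Sigma;\mathbb Z)|$.*

The main theorem of Benedetti and Kang [BK, Theorem 1.4] is the case $\dim\Sigma=3$, under the stronger hypothesis that $d\alpha$ is $C^2$-close to $d\alpha_*$. The Theorem implies that Zoll forms locally maximise $\rho_{\rm sys}$ in the $C^2$-topology, and hence in the $C^3$-topology, with strict inequality for nearby forms that are not Zoll.

### Previous work

Álvarez Paiva and Balacheff [APB] introduced the problem and treated one-parameter deformations by averaging. Abbondandolo, Bramham, Hryniewicz and Salomão [ABHS] proved $C^3$-local maximality on $S^3$, and Benedetti and Kang [BK] treated all three-manifolds. Both of these proofs use global surfaces of section and generating functions.

Abbondandolo and Benedetti [AB] proved $C^3$-local maximality in all dimensions, by the most direct earlier route that I know. They start from Bottkol's normal form for vector fields [Bo], which rests on an inverse function theorem in function spaces (see [AB, Appendix B]). From it they derive a normal form for contact forms, and then a polynomial formula for the volume.

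Building on that normal form, Abbondandolo, Benedetti and Edtmair [ABE] proved $C^2$-local maximality, using further averaging and Moser's argument. They also showed that $C^1$-local maximality fails. In particular, the $C^1$-norm in the Theorem cannot be replaced by the $C^0$-norm. Sanjay [S] extended the method of [AB] to odd-symplectic forms that are $C^2$-close to Zoll ones.

### What is new

Apart from a slightly weaker hypothesis than in [ABE], the contribution is the proof. It has three steps.

1. Bottkol's theorem and the contact normal form are replaced by a diffeomorphism given by an explicit integral, formula (3).
2. In the new coordinates, let $S$ be the integral of the contact form over the Zoll orbits. The square of the failure of these orbits to be characteristics is at most $C\varepsilon(S-\min S)$, and at most $C\varepsilon(\max S-S)$. This follows by looking at the minimum point of one function.
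3. The volume is computed only up to an error quadratic in that failure, which step 2 absorbs. No exact volume formula or higher-derivative estimate is needed.

The plan of changing coordinates and then comparing the volume with the extreme values of $S$ is taken from [AB]. Finding closed characteristics through the return to a transversal goes back at least to Ginzburg [Gi]. Formula (3) adapts the classical averaging that conjugates nearby actions of a compact group (cf. [P], [GK]) to a flow that is not periodic. Step 2 is a variant of Glaeser's inequality $|df|^2\le Cf$ for $f\ge0$ [Gl], and plays a role similar to [ABE, Theorem 3(c)]. No result of these papers is used below.

## 2. Set-up

Dividing $\alpha$ and $\alpha_*$ by the same constant, we assume that $\alpha_*$ has period $1$. Let $R$ be its Reeb field and $\theta_t$ its Reeb flow. The orbits of $\theta_t$ are the fibres of a principal circle bundle $p:\Sigma\to M$. We orient $\Sigma$ by $\mu=\alpha_*\wedge(d\alpha_*)^n$.

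**Making the circle action linear.** Local trivialisations and cut-off functions give finitely many functions $f_j:\Sigma\to\mathbb C$ with no common zero and with $f_j\circ\theta_t=e^{2\pi it}f_j$. Let $(h_1,\dots,h_m)$ embed $M$ in $\mathbb R^m$, and put $h_0=1$. The functions $f_j\cdot(h_k\circ p)$ embed $\Sigma$ in some $\mathbb C^N\setminus\{0\}$. Indeed, where $f_j\neq0$, division by $f_j$ recovers $p$, and $(p,\arg f_j)$ is a trivialisation. So we may assume
$$
\Sigma\subset\mathbb C^N\setminus\{0\},\qquad \theta_t=e^{tJ},\qquad R(x)=Jx,\qquad\text{where } J=2\pi i .
$$
We use the real Euclidean inner product $\langle\cdot,\cdot\rangle$, for which $J$ is skew and $\theta_t$ is an isometry. The nearest-point projection $\Pi$ onto $\Sigma$ is smooth near $\Sigma$ and commutes with $\theta_t$. Hence
$$
d\Pi_z(Jz)=J\,\Pi(z). \tag{1}
$$

**Notation.** From now on $\|d\alpha-d\alpha_*\|_{C^1}\le\varepsilon$, with $\varepsilon>0$ sufficiently small. We write $O(g)$ for a quantity whose norm is *pointwise* at most $Cg$. We write $O_1(\varepsilon)$ for a quantity whose $C^1$-norm is at most $C\varepsilon$. All constants depend only on $\alpha_*$ and the embedding.

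**The characteristic field.** The form $d\alpha$ is nondegenerate on $\ker\alpha_*$. So its kernel is spanned by a unique vector field
$$
X=R+E,\qquad E\in\ker\alpha_* .
$$
The field $E$ solves the linear equation $\iota_Ed\alpha=-\iota_R(d\alpha-d\alpha_*)$ on $\ker\alpha_*$, so $E=O_1(\varepsilon)$. Let $\phi_t$ be the flow of $X$.

## 3. Straightening the flow

The map $v$ in the following lemma records by how much the orbits of $X$ fail to close after one turn. What matters is that the errors are small relative to $|v|$ at each point.

**Lemma 1.** *There are a diffeomorphism $u=\mathrm{id}+O_1(\varepsilon)$ of $\Sigma$, a positive function $\tau$, and a map $v:\Sigma\to\mathbb C^N$ with $v=O_1(\varepsilon)$, such that*

- (a) $u_*(\tau X)=R+v+O(\varepsilon|v|)$;
- (b) $\langle v,R\rangle=O(\varepsilon|v|)$;
- (c) $\theta_{-t}\,v(\theta_tx)=v(x)+O(\varepsilon|v(x)|)$ *for $0\le t\le1$.*

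*Proof.* **Construction.** We have
$$
\phi_t(x)=\theta_tx+\int_0^t\theta_{t-s}E(\phi_s(x))\,ds .
$$
Differentiating and applying Gronwall's inequality gives $\phi_t(x)=\theta_tx+O_1(\varepsilon)$ as a function of $(t,x)\in[0,2]\times\Sigma$. Therefore
$$
\langle\phi_t(x)-x,\,Jx\rangle=2\pi|x|^2\sin(2\pi t)+O_1(\varepsilon).
$$
For $|t-1|\le\frac18$, this function has $t$-derivative bounded below by a positive constant, and it has exactly one zero $t=\tau(x)=1+O(\varepsilon)$. At that zero its $x$-derivative is $O(\varepsilon)$. By the implicit function theorem, $\tau$ is smooth and $\tau=1+O_1(\varepsilon)$.

For $0\le t\le 1$ define
$$
\psi_t(x)=\theta_{-t}\,\phi_{t\tau(x)}(x),\qquad V(x)=\psi_1(x)-\psi_0(x)=\phi_{\tau(x)}(x)-x, \tag{2}
$$
and set
$$
U=\int_0^1\psi_t\,dt,\qquad u=\Pi\circ U. \tag{3}
$$
The maps $\psi_t$, $U$ and $u$ are all of the form $\mathrm{id}+O_1(\varepsilon)$. In particular, $u$ is a diffeomorphism of $\Sigma$ homotopic to the identity, and $u^{-1}=\mathrm{id}+O_1(\varepsilon)$. Put $v=V\circ u^{-1}$. Then $V$ and $v$ are $O_1(\varepsilon)$.

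By the choice of $\tau$,
$$
\langle V(x),Jx\rangle=0. \tag{4}
$$
Since $R(u(x))=Jx+O(\varepsilon)$, this gives (b).

**Derivatives along $X$.** The flow $\phi_t$ preserves $X$. So, writing $Z_t(x)=\theta_{-t}X(\phi_{t\tau(x)}(x))$, the chain rule gives
$$
d\psi_t(X)=\big(1+t\,d\tau(X)\big)Z_t,\qquad \partial_t\psi_t+J\psi_t=\tau Z_t. \tag{5}
$$
The map $E$ is $O(\varepsilon)$-Lipschitz, because the intrinsic and Euclidean distances on $\Sigma$ are comparable. Hence
$$
Z_1(x)=X(x+V)=X(x)+JV+O(\varepsilon|V|).
$$
The first identity in (5), at $t=1$, now yields
$$
dV(X)=d\tau(X)\,Z_1+JV+O(\varepsilon|V|).
$$
Differentiate (4) along $X=Jx+O(\varepsilon)$ and insert this formula:
$$
0=d\tau(X)\,\langle Z_1,Jx\rangle+\langle JV,Jx\rangle+\langle V,J^2x\rangle+O(\varepsilon|V|).
$$
The two middle terms cancel because $J$ is skew. Also $\langle Z_1,Jx\rangle=|Jx|^2+O(\varepsilon)$ is bounded away from zero. We conclude that
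$$
d\tau(X)=O(\varepsilon|V|),\qquad dV(X)=JV+O(\varepsilon|V|). \tag{6}
$$

**Proof of (a).** By (5) and (6), $d\psi_t(\tau X)=J\psi_t+\partial_t\psi_t+O(\varepsilon|V|)$. Integrating over $t\in[0,1]$ gives
$$
dU(\tau X)=JU+V+O(\varepsilon|V|). \tag{7}
$$
The points $x$ and $x+V(x)$ lie on $\Sigma$, within $O(\varepsilon)$ of $U(x)$. Therefore
$$
V=\Pi(x+V)-\Pi(x)=\int_0^1d\Pi_{x+sV}(V)\,ds=d\Pi_{U}(V)+O(\varepsilon|V|).
$$
Apply $d\Pi_U$ to (7) and use (1). The result is $du(\tau X)=Ju+V+O(\varepsilon|V|)$, which is (a).

**Proof of (c).** Let $Y=u_*(\tau X)$. By (6) and $\tau=1+O(\varepsilon)$, we have $dv(Y)=Jv+O(\varepsilon|v|)$. Since $Y-R=O(|v|)$ and $dv=O(\varepsilon)$, it follows that
$$
dv(R)=Jv+O(\varepsilon|v|).
$$
Thus $y(t)=\theta_{-t}v(\theta_tx)$ satisfies $|y'|\le C\varepsilon|y|$, and Gronwall's inequality gives (c). ∎

## 4. The key inequality

For a differential form $\eta$, let $\bar\eta=\int_0^1\theta_t^*\eta\,dt$ be its average. Define
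$$
\beta=(u^{-1})^*\alpha,\qquad F=\iota_Rd\beta,\qquad S=\bar\beta(R),\qquad T_-=\min S,\qquad T_+=\max S .
$$
Thus $S(x)$ is the integral of $\beta$ over the fibre through $x$. The one-form $F$ vanishes exactly where the fibre is tangent to $\ker d\beta$. We have
$$
d\beta=d\alpha_*+O(\varepsilon),\qquad dS=-\iota_Rd\bar\beta=-\bar F. \tag{8}
$$
The first relation holds because $u^{-1}=\mathrm{id}+O_1(\varepsilon)$. The second is Cartan's formula for the invariant form $\bar\beta$.

**Lemma 2.** *For both choices of sign, $|F|^2\le C\varepsilon\,|S-T_\pm|$ everywhere on $\Sigma$.*

*Proof.* Let $W=u_*(\tau X)-R$. This is a vector field on $\Sigma$, and $W=v+O(\varepsilon|v|)$ by (a). Since $R+W$ lies in $\ker d\beta$,
$$
F=-\iota_Wd\beta=-\iota_Wd\alpha_*+O(\varepsilon|v|). \tag{9}
$$
In particular $F=O(|v|)$, so it suffices to bound $|v|^2$.

By (a) and (c), for $0\le t\le1$ we have $|v\circ\theta_t|=O(|v|)$ and $\theta_t^*W=W+O(\varepsilon|v|)$. The form $d\alpha_*$ is invariant, so averaging (9) gives
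$$
dS=-\bar F=\iota_Wd\alpha_*+O(\varepsilon|v|).
$$
By (a) and (b), the component of $W$ orthogonal to $R$ has length at least $|v|/2$. Since $R$ spans $\ker d\alpha_*$, we get $|\iota_Wd\alpha_*|\ge c|v|$ for a constant $c>0$. For small $\varepsilon$ it follows that
$$
|v|=O(|dS|). \tag{10}
$$
Since $dv=O(\varepsilon)$, there is then a constant $K>0$ with
$$
\big|d(|v|^2)\big|\le 2|v|\,|dv|\le K\varepsilon\,|dS| .
$$

Let $g$ be either $S-T_-$ or $T_+-S$, so that $g\ge 0$. Consider a point where the function $2K\varepsilon g-|v|^2$ attains its minimum. At that point
$$
2K\varepsilon\,|dS|=\big|d(|v|^2)\big|\le K\varepsilon\,|dS| .
$$
So $dS=0$ there, and $v=0$ by (10). The minimum is therefore nonnegative. This means that $|v|^2\le2K\varepsilon g$ on all of $\Sigma$. ∎

## 5. The volume

For any one-form $a$, write $\operatorname{Vol}(a)=\int_\Sigma a\wedge(da)^n$, using the orientation given by $\mu$.

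**Lemma 3.** *We have $S=1+O_1(\varepsilon)$. For every constant $T\in[T_-,T_+]$,*
$$
\operatorname{Vol}(\beta)-T^{n+1}\operatorname{Vol}(\alpha_*)=\int_\Sigma\big(n+1+O(\varepsilon)\big)(S-T)\,\mu+O\Big(\int_\Sigma|F|^2\mu\Big).
$$

*Proof.* We use two identities. First, every top-degree form $\nu$ satisfies $\nu=\alpha_*\wedge\iota_R\nu$. Second, for one-forms $a$ and $b$, Stokes' theorem gives
$$
\operatorname{Vol}(b)-\operatorname{Vol}(a)=\int_\Sigma(b-a)\wedge P(a,b),\qquad P(a,b)=\sum_{k=0}^n(da)^k\wedge(db)^{n-k}. \tag{11}
$$
In dimension three, $P(a,b)$ is simply $da+db$.

By (8), $dS=O(\varepsilon)$. By the invariance of $\mu$ and Stokes' theorem,
$$
\int_\Sigma S\mu=\int_\Sigma\beta(R)\,\mu=\int_\Sigma\beta\wedge(d\alpha_*)^n=\int_\Sigma\alpha_*\wedge d\beta\wedge(d\alpha_*)^{n-1}=\int_\Sigma\mu+O(\varepsilon).
$$
As $\Sigma$ is connected, $S=1+O_1(\varepsilon)$.

Put $\beta_0=\bar\beta-(S-T)\alpha_*$. The forms $d\beta_0$, $d\bar\beta$ and $d\beta$ are all equal to $d\alpha_*+O(\varepsilon)$. We apply (11) to each step of the chain $T\alpha_*,\ \beta_0,\ \bar\beta,\ \beta$.

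*From $T\alpha_*$ to $\beta_0$.* The form $\beta_0$ is invariant and $\beta_0(R)=T$, so $\iota_Rd\beta_0=0$. Thus $\iota_R$ annihilates every factor of $(\beta_0-T\alpha_*)\wedge P(T\alpha_*,\beta_0)$, and this top-degree form vanishes. Hence
$$
\operatorname{Vol}(\beta_0)=T^{n+1}\operatorname{Vol}(\alpha_*).
$$

*From $\beta_0$ to $\bar\beta$.* Since $P(\beta_0,\bar\beta)=(n+1)(d\alpha_*)^n+O(\varepsilon)$,
$$
\operatorname{Vol}(\bar\beta)-\operatorname{Vol}(\beta_0)=\int_\Sigma(S-T)\,\alpha_*\wedge P(\beta_0,\bar\beta)=\int_\Sigma\big(n+1+O(\varepsilon)\big)(S-T)\,\mu .
$$

*From $\bar\beta$ to $\beta$.* Integration by parts in $t$ and Cartan's formula give
$$
\beta-\bar\beta=\int_0^1t\,\frac{d}{dt}\theta_t^*\beta\,dt=\xi+(\text{an exact form}),\qquad\text{where }\ \xi=\int_0^1t\,\theta_t^*F\,dt .
$$
The form $P=P(\bar\beta,\beta)$ is closed, and $\xi(R)=0$. Therefore
$$
\operatorname{Vol}(\beta)-\operatorname{Vol}(\bar\beta)=\int_\Sigma\xi\wedge P=-\int_\Sigma\alpha_*\wedge\xi\wedge\iota_RP .
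$$
By the Leibniz rule, $\iota_RP=O(|F|+|\bar F|)$. The $L^2(\mu)$-norms of $\xi$ and $\bar F$ are at most that of $F$, because each $\theta_t$ is an isometry preserving $\mu$. By the Cauchy–Schwarz inequality, the last integral is $O(\int_\Sigma|F|^2\mu)$.

Adding the three steps proves the lemma. ∎

## 6. Proof of the Theorem

**Closed orbits.** Consider a fibre on which $S=T_-$ or $S=T_+$. By Lemma 2, $F$ vanishes along it, so it is tangent to the Reeb field of the contact form $\beta$. In particular $\beta(R)$ has no zero on it. The integral of $\beta$ over the fibre is $T_\pm$, which is positive by Lemma 3, so $\beta(R)>0$ there.

The oriented fibre is thus a prime closed Reeb orbit of $\beta$ with period $T_\pm$. Its image under $u^{-1}$ is a prime closed Reeb orbit of $\alpha$ with the same period. This orbit lies in $\mathfrak h$, because $u$ is homotopic to the identity. Hence
$$
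T_{\min}(\alpha,\mathfrak h)\le T_-,\qquad T_+\le T_{\max}(\alpha,\mathfrak h). \tag{12}
$$
If $S$ is constant, the argument applies to every fibre, and so $\alpha$ is Zoll.

**The inequalities.** Since $u$ preserves the orientation, $\operatorname{Vol}(\alpha)=\operatorname{Vol}(\beta)$. Take $T=T_\pm$ in Lemma 3 and bound $|F|^2$ by Lemma 2. As $S-T_\pm$ does not change sign, we obtain
$$
\operatorname{Vol}(\alpha)-T_\pm^{n+1}\operatorname{Vol}(\alpha_*)=\big(n+1+O(\varepsilon)\big)\int_\Sigma(S-T_\pm)\,\mu .
$$
For small $\varepsilon$ the factor in front of the integral is positive. Therefore
$$
T_-^{n+1}\operatorname{Vol}(\alpha_*)\ \le\ \operatorname{Vol}(\alpha)\ \le\ T_+^{n+1}\operatorname{Vol}(\alpha_*), \tag{13}
$$
and both inequalities are strict unless $S$ is constant. In particular $\operatorname{Vol}(\alpha)>0$. So $\alpha$ induces the same orientation as $\alpha_*$, and $\operatorname{Vol}(\alpha)$ is its contact volume. Combining (12) and (13),
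$$
\rho_{\rm sys}(\alpha,\mathfrak h)\ \le\ \frac1{\operatorname{Vol}(\alpha_*)}=\rho_{\rm sys}(\alpha_*)\ \le\ \rho_{\rm dia}(\alpha,\mathfrak h). \tag{14}
$$

**Equality.** If either inequality in (14) is an equality, then so is the corresponding inequality in (13). Then $S$ is constant, and $\alpha$ is Zoll. Conversely, if $\alpha$ is Zoll, all its prime orbits have the same period. The two ends of (14) then coincide, so both inequalities are equalities.

**The constant in dimension three.** Here $\alpha_*$ is a connection form for $p$, and $d\alpha_*=p^*\omega$ for an area form $\omega$ on the closed surface $M$. So $k=\operatorname{Vol}(\alpha_*)=\int_M\omega>0$ is the absolute value of the Euler number of $p$. In the Gysin sequence
$$
H^0(M;\mathbb Z)\xrightarrow{\ \pm k\ }H^2(M;\mathbb Z)\longrightarrow H^2(\Sigma;\mathbb Z)\longrightarrow H^1(M;\mathbb Z),
$$
the last group is torsion-free. Hence the torsion subgroup of $H_1(\Sigma;\mathbb Z)\cong H^2(\Sigma;\mathbb Z)$ is $\mathbb Z/k$. This gives $\rho_{\rm sys}(\alpha_*)=1/k=1/|H_1^{\rm tor}(\Sigma;\mathbb Z)|$. ∎

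## References

Numbered statements are cited as in the arXiv versions.

[AB] A. Abbondandolo, G. Benedetti, *On the local systolic optimality of Zoll contact forms*, Geom. Funct. Anal. 33 (2023), 299–363. arXiv:1912.04187.

[ABE] A. Abbondandolo, G. Benedetti, O. Edtmair, *Symplectic capacities of domains close to the ball and Banach–Mazur geodesics in the space of contact forms*, Duke Math. J. 174 (2025), 1567–1646. arXiv:2312.07363.

[ABHS] A. Abbondandolo, B. Bramham, U. L. Hryniewicz, P. A. S. Salomão, *Sharp systolic inequalities for Reeb flows on the three-sphere*, Invent. Math. 211 (2018), 687–778.

[APB] J. C. Álvarez Paiva, F. Balacheff, *Contact geometry and isosystolic inequalities*, Geom. Funct. Anal. 24 (2014), 648–669.

[BK] G. Benedetti, J. Kang, *A local contact systolic inequality in dimension three*, J. Eur. Math. Soc. 23 (2021), 721–764. arXiv:1902.01249.

[Bo] M. Bottkol, *Bifurcation of periodic orbits on manifolds, and Hamiltonian systems*, J. Differential Equations 37 (1980), 12–22.

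[Gi] V. L. Ginzburg, *New generalizations of Poincaré's geometric theorem*, Funct. Anal. Appl. 21 (1987), 100–106.

[Gl] G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963), 203–210.

[GK] K. Grove, H. Karcher, *How to conjugate $C^1$-close group actions*, Math. Z. 132 (1973), 11–20.

[P] R. S. Palais, *Equivalence of nearby differentiable actions of a compact group*, Bull. Amer. Math. Soc. 67 (1961), 362–364.

[S] S. Sanjay, *On the $C^2$-local systolic optimality of Zoll odd-symplectic forms*, arXiv:2512.01937 (2025).
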